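# Electric KLR algebras with arbitrary charges and categorification of higher level Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify every cyclotomic quotient of the affine VW supercategory with a cyclotomic electric KLR category, for arbitrary charges and in every characteristic other than 2. Nehme and Stroppel proved this for generic charges and expected it in general. It holds after their braid relation is corrected by a term which is invisible for generic charges. We deduce basis theorems and graded dimension formulas. We then introduce electric tensor product algebras. In characteristic 0 their module categories are highest weight and categorify the higher level Fock spaces of the quantum electric algebra for all charges.

## Introduction

### Background

Brundan–Kleshchev [BK1] and Rouquier [Ro] identified cyclotomic Hecke algebras with cyclotomic KLR algebras. For the periplectic Lie superalgebras, the degenerate affine Hecke algebra is replaced by the affine VW supercategory $\mathrm{sVW}$ of [BDE+].

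Nehme and Stroppel [NS] introduced its graded counterpart, the electric KLR category. They identified the cyclotomic quotients of the two categories and used them to categorify Fock spaces for a quantum electric algebra $\mathfrak{el}$. Their theorems assume that no two charges differ by an integer, so that the components of a multipartition do not interact. They expect the isomorphism for all charges [NS, §4.2], and they ask for higher level Fock spaces with arbitrary charges and their categorification [NS, §7.4].

### Goal of the paper

We settle both problems. Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p\neq2$, and $\boldsymbol\delta=(\delta_1,\dots,\delta_\ell)\in\Bbbk^\ell$ is an **arbitrary** charge vector.

### The electric KLR algebras

One relation has to be changed. In the April 2025 version of [NS], the braid relation on strands labelled $(a,a+1,a+2)$ has no correction term. This forces the object $a\otimes a$ to vanish (Proposition 2.2), and the expected isomorphism then fails when $\delta_1=\delta_2$. We write $\mathrm{sR}$ for the category with the missing term restored. The generic cyclotomic quotients studied in [NS] are unaffected.

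### Cyclotomic quotients

**Theorem A** (see Theorem 3.2). *There is an explicit fully faithful functor $\mathrm{sR}^{\boldsymbol\delta}\to\mathrm{Kar}(\mathrm{sVW}^{\boldsymbol\delta})$ between the cyclotomic quotients. It induces an equivalence of additive Karoubian envelopes.*

The functor comes from an isomorphism of completions of the affine categories. In level one it gives a $\mathbb Z$-grading on the periplectic Brauer algebras [Co] in every odd characteristic.

**Theorem B** (see Theorems 3.3 and 4.2). *Dotted reduced diagrams form a basis of $\mathrm{sR}$. Every cyclotomic quotient of $\mathrm{sVW}$ has the expected basis. The graded dimensions of the morphism spaces of $\mathrm{sR}^{\boldsymbol\delta}$ are given by a pairing of explicit vectors in Fock space.*

### Categorification result

We define the level $\ell$ Fock space $\mathcal F_{\boldsymbol\delta}$ using the coideal structure of $\mathfrak{el}$. For non-generic charges, $\mathrm{sR}^{\boldsymbol\delta}$ only sees a submodule of it. We therefore enlarge $\mathrm{sR}^{\boldsymbol\delta}$ to a category $\mathrm{sT}^{\boldsymbol\delta}$ with red strands.

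**Theorem C** (see Theorems 5.1 and 5.2). *The projective $\mathrm{sR}^{\boldsymbol\delta}$-modules categorify the $\mathfrak{el}$-submodule of $\mathcal F_{\boldsymbol\delta}$ generated by the vacuum. The projective $\mathrm{sT}^{\boldsymbol\delta}$-modules categorify the tensor product of the level one vacuum submodules. If $p=0$, this is all of $\mathcal F_{\boldsymbol\delta}$, the $\mathrm{sT}^{\boldsymbol\delta}$-modules form an upper finite highest weight category, and the standard modules correspond to the standard basis.*

For $p>0$ we do not categorify the whole Fock space. We also do not determine decomposition numbers.

### Related work

The orthosymplectic analogue of Theorem A was recently obtained in [GRS2] and [GRSW] for half-integral and integral spectrum, and by Brundan, Savage and Webster [BSW] in general. These results concern the ordinary affine Brauer category and 2-iquantum groups. Comparing completions goes back to [Ro] and is also the key step in [BSW]. Our normalising functions $\kappa_d$ refine the scalars $\eta_{a,b}$ of [NS].

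Red strands, and the use of generic deformations to prove lower bounds, are due to Webster [We1, We2]. The exact sequences in Section 4 follow a pattern familiar from triangular categories, see [GRS1]. We use the basis theorem for $\mathrm{sVW}$ from [BDE+], which has a second proof in [BaS].

### Some preliminaries and notation

Fix $\epsilon\in\{\pm1\}$. The Kronecker symbol is $\chi_{a,b}$, and $\Lambda_a=\#\{k\mid\delta_k=a\}$. We write $\mathcal C(X,Y)$ for the morphisms from $X$ to $Y$. For a morphism $g$, the symbol $g_j$ means $g$ applied starting at the $j$th strand. Odd morphisms on disjoint strands anticommute.

The parity of each of our morphisms is determined by its source and target, so we ignore parity on modules. Grothendieck groups are those of finitely generated graded projective modules, with scalars extended to $\mathbb Q(q)$.

## 1. The quantum electric algebra and its Fock spaces

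### 1.1. The algebra

For $d\in\Bbbk$ we define integers $\beta_d$ and $l_d$. Both vanish if $d\notin\mathbb Z1$.

* Put $\beta_0=\beta_1=-2$, and $\beta_d=\beta_{1-d}=4(-1)^d$ for integers $d\geq2$, where $d<p$ if $p>0$.
* If $p=0$, put $l_d=0$ for $d\le0$ and $l_d=2(-1)^{d-1}$ for $d\ge1$.
* If $p>0$, put $l_d=(-1)^{d-1}$ for $1\le d\le p$.

Then
$$\beta_d=\beta_{1-d},\qquad \beta_d+\beta_{-d}=2\chi_{d,1}+2\chi_{d,-1}-4\chi_{d,0},\qquad l_d+l_{d+1}=2\chi_{d,0}.\tag{1.1}$$

A *letter* is an element of $\Bbbk$ (black) or one of the symbols $\mathsf r_1,\dots,\mathsf r_\ell$ (red). Set
$$\beta_{ab}=\beta_{b-a},\qquad \beta_{\mathsf r_k,a}=l_{a-\delta_k},\qquad \beta_{a,\mathsf r_k}=l_{a+1-\delta_k}.$$
Thus $\beta_{a,u}=\beta_{u,a+1}$ for every letter $u$. For $p=0$, the $\beta_{ab}$ are the numbers $b_{ab}$ of [NS].

**Definition 1.1.** The algebra $\mathfrak{el}$ is generated over $\mathbb Q(q)$ by $\mathcal E_a$, $a\in\Bbbk$, subject to $\mathcal E_a\mathcal E_b=q^{\beta_{ab}}\mathcal E_b\mathcal E_a$ for $b\ne a,a\pm1$, and
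$$q^{\pm3}\mathcal E_a^2\mathcal E_{a\pm1}-[2]\mathcal E_a\mathcal E_{a\pm1}\mathcal E_a+q^{\mp3}\mathcal E_{a\pm1}\mathcal E_a^2=-q^\epsilon[2]\mathcal E_a.$$

### 1.2. Fock spaces for arbitrary charges

The box in row $r$ and column $c$ of a partition of charge $\delta$ has residue $\delta+c-r$. For an addable box $\square$ of $\lambda$ of residue $a$, let $d(\lambda,\square)$ be the number of addable minus the number of removable boxes of residue $a$ in lower rows. Put $\vartheta_a(\lambda)=\frac12\sum_{\square\in\lambda}\beta_{\operatorname{res}\square,a}$.

Let $\mathcal F_\delta$ have basis $v_\lambda$ indexed by partitions. Define operators, acting on the right, by
$$v_\lambda F_a=\sum_{\mu=\lambda+\square}q^{d(\lambda,\square)+\vartheta_a(\lambda)}v_\mu,\qquad v_\mu E_a=\sum_{\mu=\lambda+\square}q^{d(\lambda,\square)-\vartheta_a(\lambda)}v_\lambda,$$
where $\square$ has residue $a$, and by $v_\lambda K_a=q^{l_{a-\delta}+2\vartheta_a(\lambda)}v_\lambda$.

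They act on $\mathcal F_{\boldsymbol\delta}=\mathcal F_{\delta_1}\otimes\dots\otimes\mathcal F_{\delta_\ell}$ through
$$F_a\mapsto1\otimes F_a+F_a\otimes K_a,\qquad E_a\mapsto1\otimes E_a+E_a\otimes K_{a+1},\qquad K_a\mapsto K_a\otimes K_a.\tag{1.2}$$
We put $\mathcal E_a=F_a+q^\epsilon E_{a-1}$. Then $\mathcal E_a\mapsto1\otimes\mathcal E_a+\mathcal E_a\otimes K_a$, which is the coideal coproduct of [NS]. For generic charges, the operators $K_a$ in this formula have no effect, and we recover the outer tensor product used there.

Let $V_\delta\subseteq\mathcal F_\delta$ and $V(\Lambda)\subseteq\mathcal F_{\boldsymbol\delta}$ be the subspaces generated from the vacuum by the $F_a$. If $p=0$, then $V_\delta=\mathcal F_\delta$. The dual Fock space has the dual basis $v^\lambda$, and $*$ denotes transposition.

We consider words whose red letters are $\mathsf r_1,\dots,\mathsf r_k$ in this order, for some $k\le\ell$. The number of black letters in $X$ is $|X|$. Starting from $1$ for the empty word, define vectors in the level $k$ Fock space and its dual by
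$$u_{Xa}=u_X\mathcal E_a,\qquad u^{Ya}=q^{-\epsilon}u^Y\mathcal E_{a+1}^*,\qquad u_{X\mathsf r}=u_X\otimes v_\emptyset,\qquad u^{Y\mathsf r}=u^Y\otimes v^\emptyset.$$
In level zero, $F_a$ and $E_a$ act by zero. For $\mathbf a\in\Bbbk^n$ we abbreviate $u_{\mathsf r_1\cdots\mathsf r_\ell\mathbf a}$ to $u_{\mathbf a}$, and similarly for other vectors indexed by words.

At $q=1$, the number $(u_X,u^Y)$ counts pairs of multi-up-down-tableaux of equal shape. A black letter $a$ with $k$ red letters on its left changes one of the first $k$ components. It either adds a box of residue $a$, or removes a box of residue $a-1$ (in $X$) or $a+1$ (in $Y$). In particular, if $m+n=2r$, then
$$\sum_{\mathbf a\in\Bbbk^m,\ \mathbf b\in\Bbbk^n}(u_{\mathbf a},u^{\mathbf b})\big|_{q=1}=\ell^r(2r-1)!!,\tag{1.3}$$
since both sides count closed walks of length $2r$ from the empty multipartition, see [AMR, Lemma 5.1].

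## 2. The electric KLR category

### 2.1. The definition

Put $Q_{aa}=0$, $Q_{a,a\pm1}=\pm(x_2-x_1)$, and $Q_{ab}=1$ otherwise. Put $\nu_{a,a\pm1}=\pm1$ and $\nu_{ab}=0$ otherwise.

**Definition 2.1.** The strict monoidal supercategory $\mathrm{sR}$ is generated by objects $a\in\Bbbk$ and the following morphisms:

* even morphisms $x\colon a\to a$ and $\psi=\psi_{ab}\colon ab\to ba$, of degrees $2$ and $\beta_{ab}$;
* odd morphisms $\cap\colon(a,a+1)\to\emptyset$ and $\cup\colon\emptyset\to(a+1,a)$, of degrees $\epsilon$ and $-\epsilon$.

On $ab$, let $\iota=\chi_{a,b}\operatorname{id}$, and let $\omega\colon ab\to ba$ be $\cup\cap$ if $b=a+1$ and zero otherwise. On three strands put
$$B=\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2,\qquad U=\cup_2\cap_1,\qquad U'=\cup_1\cap_2.$$
The relations are:

* **(R1)** $\cap x_1=\cap x_2$.
* **(R2)** $x_2\psi-\psi x_1=\iota+\omega$.
* **(R3)** $\cap_2\psi_1=\cap_1\psi_2$.
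* **(R4)** $\cap_2\cup_1=1=-\cap_1\cup_2$.
* **(R5)** $\cap\psi=0$.
* **(R6)** $\psi^2=Q_{ab}(x_1,x_2)$ on $ab$.
* **(R7)** $B=\chi_{a,c}\nu_{ab}+\chi_{b,a+1}\nu_{cb}\,U+\chi_{c,b+1}\nu_{ba}\,U'$ on $abc$.

The relations are homogeneous by (1.1). Explicitly, (R7) reads
$$B=\begin{cases}1+U&\text{on }(a,a+1,a),\\ -1+U'&\text{on }(a,a-1,a),\\ -U-U'&\text{on }(a,a+1,a+2),\\0&\text{otherwise.}\end{cases}$$
The third case is the only difference from [NS, §3.1], where that value is $0$.

By (R4), relations (R1) and (R3) give $x_1\cup=x_2\cup$ and $\psi_1\cup_2=\psi_2\cup_1$. For a morphism $f$ between words of length $n$, define its *rotation* $\operatorname{rot}f=\cap_{n+1}f_2\cup_1$. Rotation is bijective by (R4). Given (R4), relation (R3) is equivalent to $\operatorname{rot}\psi_{ab}=\psi_{b,a+1}$.

For $n=2$ we have $\operatorname{rot}\iota=-\omega$, $\operatorname{rot}\omega=\iota$, and
$$\begin{aligned}\operatorname{rot}(x_1f)&=x_2\operatorname{rot}f,&\operatorname{rot}(x_2f)&=(\operatorname{rot}f)x_2,\\ \operatorname{rot}(fx_1)&=x_1\operatorname{rot}f,&\operatorname{rot}(fx_2)&=(\operatorname{rot}f)x_1.\end{aligned}\tag{2.1}$$
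Rotating (R2) therefore gives

* **(R2′)** $\psi x_2-x_1\psi=\iota-\omega$.

For $n=3$, rotation changes the source $abc$ of $B$ into $(b,c,a+1)$, and
$$\operatorname{rot}B=-B,\qquad\operatorname{rot}U=1,\qquad\operatorname{rot}1=-U',\qquad\operatorname{rot}U'=U.\tag{2.2}$$
So rotation permutes the three non-zero cases of (R7) cyclically.

**Proposition 2.2.** *If the third case of (R7) is replaced by $B=0$, then $1_{aa}=0$ for all $a$.*

*Proof.* Rotating the second case still gives $B=-U-U'$ on $(a,a+1,a+2)$. Hence $U+U'=0$ there. Rotating again gives $1+U=0$ on every word $(a,a+1,a)$. As $x_1U=Ux_3$, we get $x_1=x_3$ on these words. Therefore
$$x_1-x_2=\cap_2(x_2-x_4)\cup_1=0\quad\text{on }(a+1,a).$$
Rotating $(x_1-x_2)\psi_{a,a+1}=0$ gives $x_2\psi=\psi x_2$ on two equal labels. On such labels, (R2) and (R6) now give $\psi=\psi x_2\psi=\psi^2x_2=0$. Then (R2) gives $1_{aa}=0$. ∎

Let $\mathrm{sR}^{\boldsymbol\delta}$ be the quotient of $\mathrm{sR}$ by the right tensor ideal generated by all $x^{\Lambda_a}1_a$. If $a_j-a_i\notin\mathbb Z1$ for all $i<j$, then
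$$x_j^{\Lambda_{a_j}}1_{\mathbf a}=0\quad\text{in }\mathrm{sR}^{\boldsymbol\delta}.\tag{2.3}$$
Indeed, the $j$th strand can be moved to the far left by invertible crossings which commute with dots.

**Remark.** Theorem 4.2 shows that $1_{aa}\ne0$ in $\mathrm{sR}^{\boldsymbol\delta}$ when $\Lambda_a\ge2$. For $p=0$ and generic charges, it shows that every word with two equal adjacent letters vanishes. Then $B=0$ on $(a,a+1,a)$, and by rotation also on $(a,a+1,a+2)$. So the two definitions have the same generic cyclotomic quotients.

### 2.2. Red strands

**Definition 2.3.** Adjoin to $\mathrm{sR}$ objects $\mathsf r_k$ and even crossings $\psi\colon a\mathsf r_k\to\mathsf r_ka$ and $\psi\colon\mathsf r_ka\to a\mathsf r_k$, of degrees $\beta_{a,\mathsf r_k}$ and $\beta_{\mathsf r_k,a}$. Impose the following relations, with $z_k=0$.

* Dots slide through red crossings.
* (R3) holds when the middle letter is red.
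* $\psi^2=(x-z_k)^{\chi_{a,\delta_k}}$ on $a\mathsf r_k$ and on $\mathsf r_ka$.
* (R7) holds on words with one red letter. Here $\nu_{\mathsf r_k,a}=-\nu_{a,\mathsf r_k}=\chi_{a,\delta_k}$, and a Kronecker symbol involving a red letter is zero.

The *electric tensor product category* $\mathrm{sT}^{\boldsymbol\delta}$ has as objects the words with red letters $\mathsf r_1,\dots,\mathsf r_\ell$ in this order. Its morphisms are taken modulo those which factor through a word beginning with a black letter.

Treating the $z_k$ as variables of degree 2 gives a graded deformation over $\Bbbk[z_1,\dots,z_\ell]$. By (2.2), the instances of (R7) with a red letter are rotations of the relation
$$B=-\chi_{a,c}\chi_{a,\delta_k}\quad\text{on }a\mathsf r_kc.\tag{2.4}$$

### 2.3. A spanning set

A diagram is *reduced* if it has no closed component, no strand crosses itself, and any two strands cross at most once. A matching of the black endpoints is *compatible* with the labels if through strands join equal labels, caps join $a$ to an $a+1$ on its right, and cups join $a+1$ to an $a$ on its right.

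For each compatible matching, choose a reduced diagram and one endpoint of each black strand. Placing dots at these endpoints gives the *dotted reduced diagrams*.

**Lemma 2.4.** *In each of the above categories, a diagram with $c$ crossings is a linear combination of dotted reduced diagrams with at most $c$ crossings.*

*Proof.* We induct on $c$. Isotopies change a diagram only by a sign. Modulo diagrams with fewer crossings, dots slide along strands and triangle moves are allowed. Diagrams with an empty monogon or bigon reduce to diagrams with fewer crossings. No component is an embedded circle, since the label would change by $\pm2$ along it.

Now apply the two planar facts underlying the spanning arguments in [KL2] and [BDE+]. A non-reduced diagram without embedded circles acquires an empty monogon or bigon after triangle moves. Reduced diagrams with the same matching differ by isotopy and triangle moves. Since red strands do not cross each other, every triangle has at most one red side. ∎

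We can choose the reduced diagrams with all caps below all cups. A reduced diagram with a cap then factors through a word with fewer black letters than its source.

## 3. Cyclotomic quotients

### 3.1. The Isomorphism Theorem and the Basis Theorem

The supercategory $\mathrm{sVW}$ has one generating object, even generators $s,y$ and odd generators $\cap,\cup$. The crossing $s$ satisfies the Coxeter relations, (R4) holds, and
$$s\cup=-\cup,\qquad s_1\cup_2=s_2\cup_1,\qquad\cap y_2=\cap(y_1+1),\qquad y_2=sy_1s+s+\omega,$$
where $\omega=\cup\cap$. These imply $\operatorname{rot}s=s$, $y_2\cup=(y_1-1)\cup$, and
$$y_2s-sy_1=1+\omega,\qquad sy_2-y_1s=1-\omega.\tag{3.1}$$

For a monic polynomial $f$ of degree $\ell$, let $\mathrm{sVW}^f$ be the quotient by the right tensor ideal generated by $f(y)$. For $f=\prod_k(y-\delta_k)$ we write $\mathrm{sVW}^{\boldsymbol\delta}$. Let $1_{\mathbf a}$ be the idempotent for the generalised eigenvalue $\mathbf a$ of the dots.

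**Lemma 3.1.** *There are $\kappa_d\in\Bbbk(t)$ for $d\in\Bbbk$, regular and non-zero at $t=0$, such that $\kappa_0(0)=1$ and*
$$\kappa_{1-d}(t)=\kappa_d(-t),\qquad\kappa_d(t)\kappa_{-d}(-t)\bigl(1-(d+t)^{-2}\bigr)=t^{\beta_d/2}(-t)^{\beta_{-d}/2}.\tag{3.2}$$

This is proved in Appendix A.1. The last expression equals $-t^{-2}$ for $d=0$, equals $\pm t$ for $d=\pm1$, and equals $1$ otherwise.

**Theorem 3.2 (Isomorphism Theorem).** *Write $t=x_2-x_1$. The assignments*
$$\begin{gathered}\mathbf a\mapsto1_{\mathbf a},\qquad x\mapsto(y-a)1_a,\qquad\cap\mapsto\cap1_{(a,a+1)},\qquad\cup\mapsto1_{(a+1,a)}\cup,\\ \psi_{ab}\mapsto1_{ba}\Bigl(s\,\kappa_{b-a}(t)+\chi_{a,b}\frac{1-\kappa_0(t)}{t}\Bigr)1_{ab}\end{gathered}\tag{3.3}$$
*define a fully faithful functor $\mathrm{sR}^{\boldsymbol\delta}\to\mathrm{Kar}(\mathrm{sVW}^{\boldsymbol\delta})$. It induces an equivalence of additive Karoubian envelopes.*

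**Theorem 3.3 (Basis Theorem).**

(a) *The dotted reduced diagrams form a basis of $\mathrm{sR}(\mathbf a,\mathbf b)$.*

(b) *Over any commutative ring containing $\frac12$, and for any monic $f$ of degree $\ell$, the dotted reduced diagrams with fewer than $\ell$ dots on each strand form a basis of $\mathrm{sVW}^f(m,n)$. Its rank is $\ell^r(2r-1)!!$ for $m+n=2r$.*

### 3.2. The completion

Let $\mathbb K\supseteq\Bbbk$ be algebraically closed, and put $H(m,n)=\mathrm{sVW}(m,n)$ over $\mathbb K$. This is a module over the polynomial ring $P$ in the bottom dots $y_i$ and the top dots $y'_j$.

The proof of Lemma 2.4 applies to $\mathrm{sVW}$ over $\mathbb Z[\frac12]$, now with all matchings, and it never increases the number of dots. Here an empty dotted circle vanishes because $y_2-y_1$ acts as $1$ on a cap and as $-1$ on a cup. The spanning set is linearly independent over $\mathbb C$ by [BDE+, Theorem 2]. So it is a basis over $\mathbb Z[\frac12]$, and hence over $\mathbb K$.

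Filtering by the number of crossings, we obtain
$$H_{\le c}/H_{<c}\cong\bigoplus_DP/\mathfrak p_D,\tag{3.4}$$
where $D$ runs through the matchings with $c$ crossings. The ideal $\mathfrak p_D$ is generated by $y_j'-y_i$ for each through strand, $y_j-y_i-1$ for each cap $i<j$, and $y'_i-y'_j-1$ for each cup $i<j$.

The set in Theorem 3.3(b) spans. Indeed, modulo diagrams with fewer dots, $y_j^\ell$ is conjugate to $f(y_1)$ by a permutation. In particular, $\mathrm{sVW}^f$ has finite dimensional morphism spaces.

Let $\widehat H(m,n)$ be the completion of $H(m,n)$ with respect to its $P$-submodules of finite codimension. It is the product of the completions at all maximal ideals of $P$.

**Lemma 3.4.** *Composition and tensor product extend continuously to $\widehat H$.*

The proof is in Appendix A.2. The quotient functor to $\mathrm{sVW}^f$ extends to $\widehat H$. The idempotents $1_c$, $c\in\mathbb K$, already exist in $\widehat H(1,1)$.

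Completion is exact, so (3.4) has a completed version. The *leading matchings* of $0\ne h\in\widehat H$ are those occurring in its top non-zero layer.

**Lemma 3.5 (Rigidity).** *If $h\ne0$ and $(y'_j-y_i)h=0$, then every leading matching of $h$ joins the bottom point $i$ to the top point $j$.*

*Proof.* The completion of $P/\mathfrak p_D$ is a product of power series rings. Unless $D$ joins these two points, $y'_j-y_i$ is a non-zero polynomial in $P/\mathfrak p_D$. It is then not a zero divisor in the completion. ∎

### 3.3. The functor

Section 4 needs a slightly more general version of (3.3). Let $Z\subset\mathbb K$ be a finite set such that all differences of distinct elements are transcendental over $\Bbbk$. The idempotents
$$1_a^Z=\sum_{z\in Z}1_{a+z},\qquad a\in\Bbbk,$$
are pairwise orthogonal. Each $\kappa_d$ is regular and non-zero at all differences of elements of $Z$. So (3.3) makes sense with $1_a^Z$ in place of $1_a$.

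**Proposition 3.6.** *These formulas define a monoidal functor $\Phi_Z\colon\mathrm{sR}\to\mathrm{Kar}(\widehat H)$. The $\mathbb K$-span of its image is dense in every $1^Z_{\mathbf b}\widehat H1^Z_{\mathbf a}$.*

*Proof.* We denote the images of the generators by the same symbols.

*Relations (R1), (R4), (R5).* We have $\cap(1_a^Z\otimes1)=\cap(1\otimes1^Z_{a+1})$, and similarly for cups. This gives (R1) and (R4). Since $a+2\ne a$, there is no non-zero morphism $(a+1,a)\to\emptyset$ or $\emptyset\to(a,a+1)$. Hence $\cap\psi=0=\psi\cup$.

*Relations (R2), (R2′).* By (3.1),
$$x_2\psi-\psi x_1=1^Z_{ba}(1+\omega)\kappa_{b-a}(t)1^Z_{ab}+\chi_{a,b}(1-\kappa_0(t)).$$
This equals $\iota+\omega$, because $\cap t=0$ and $\kappa_1(0)=\kappa_0(0)=1$. The proof of (R2′) is the same.

*Relation (R3).* Put $h=\operatorname{rot}\psi_{ab}-\psi_{b,a+1}$ and $d=b-a$. By (2.1), the coefficient of $s$ in $h$ is $\kappa_d(-t)-\kappa_{1-d}(t)=0$. So $h\in\widehat H_{\le0}$.

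Rotating (R2′) shows that $\operatorname{rot}\psi_{ab}$ satisfies (R2). Hence $x_2h=hx_1$. A matching without crossings cannot join the bottom point 1 to the top point 2, so $h=0$ by Lemma 3.5.

*Relation (R6).* The quotient of $\widehat H(2,2)$ by the closure of $P\omega$ is the completed degenerate affine Hecke algebra. In it, $y_2-y_1$ is not a zero divisor. After inverting this element, $\sigma=s-(y_2-y_1)^{-1}$ interchanges $y_1$ and $y_2$, and $\sigma^2=1-(y_2-y_1)^{-2}$. Moreover,
$$\psi_{ab}=\sigma\kappa_d(t)+\chi_{a,b}t^{-1}.$$
Thus in the quotient, by (3.2),
$$\psi^2=\kappa_d(t)\kappa_{-d}(-t)\bigl(1-(d+t)^{-2}\bigr)+\chi_{a,b}t^{-2}=Q_{ab}.$$
So $h=\psi^2-Q_{ab}$ lies in the closure of $P\omega$. By (R2) and (R2′) we have $x_1h-hx_1=\psi\omega+\omega\psi=0$. Lemma 3.5 gives $h=0$.

*Relation (R7).* Let $h$ be the difference of the two sides on $abc$. Both summands of $B$ have leading term
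$$s_1s_2s_1\,\kappa_{b-a}(x_2-x_1)\,\kappa_{c-a}(x_3-x_1)\,\kappa_{c-b}(x_3-x_2).$$
So $h\in\widehat H_{\le2}$.

Now slide a dot through $B$. Using $\psi_1\omega_2\psi_1=\psi_2\omega_1\psi_2$ and $\psi_1\psi_2\iota_1=\iota_2\psi_1\psi_2$, we get
$$x_3B-Bx_1=(\psi_1\iota_2\psi_1-\psi_2\iota_1\psi_2)+(\psi_1\psi_2\omega_1-\omega_2\psi_1\psi_2).$$
Sliding along the other outer strand gives
$$x_1B-Bx_3=-(\psi_1\iota_2\psi_1-\psi_2\iota_1\psi_2)+(\omega_1\psi_2\psi_1-\psi_2\psi_1\omega_2).$$
By (R3) and (R6), the three different brackets are
$$\begin{aligned}\chi_{a,c}\bigl(Q_{ab}(x_1,x_2)-Q_{ba}(x_2,x_3)\bigr)&=\chi_{a,c}\nu_{ab}(x_3-x_1),\\ \chi_{b,a+1}\bigl(Q_{cb}(x_1,x_2)U-UQ_{bc}(x_2,x_3)\bigr)&=\chi_{b,a+1}\nu_{cb}(x_3U-Ux_1),\\ \chi_{c,b+1}\bigl(U'Q_{ab}(x_1,x_2)-Q_{ba}(x_2,x_3)U'\bigr)&=\chi_{c,b+1}\nu_{ba}(x_1U'-U'x_3).\end{aligned}$$
Since $x_1U=Ux_3$ and $x_3U'=U'x_1$, it follows that $x_3h=hx_1$ and $x_1h=hx_3$. The only matching allowed by Lemma 3.5 has three crossings. Hence $h=0$.

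*Density.* The layer of $1^Z_{\mathbf b}\widehat H1^Z_{\mathbf a}$ indexed by $D$ vanishes unless $D$ is compatible with $\mathbf a,\mathbf b$. If $D$ is compatible and has $r$ strands, this layer is the completion of $\mathbb K[x_1,\dots,x_r]$ at $Z^r$. The reduced diagram of $D$ maps to a unit in it, namely a product of $\kappa$'s up to sign. Density follows by induction along the filtration. ∎

### 3.4. Proof of the Isomorphism Theorem and the Basis Theorem

Take $\mathbb K=\Bbbk$ and $Z=\{0\}$. By the last step of the preceding proof, the spanning set of Lemma 2.4 has linearly independent image. This proves Theorem 3.3(a).

On each layer, $\Phi_Z$ is the inclusion of a polynomial ring into its power series ring, multiplied by a unit. So $\Phi_Z$ identifies $1_{\mathbf b}\widehat H1_{\mathbf a}$ with the completion of the graded space $\mathrm{sR}(\mathbf a,\mathbf b)$.

*Proof of Theorem 3.2.* The space $1_{\mathbf b}\mathrm{sVW}^{\boldsymbol\delta}1_{\mathbf a}$ is the quotient of $1_{\mathbf b}\widehat H1_{\mathbf a}$ by the closed span of all $g\,f(y_1)1_{\mathbf c}\,h$. The element $f(y_1)1_{\mathbf c}$ is a unit times $x_1^{\Lambda_{c_1}}1_{\mathbf c}$. By density, this closed span is the closure of the cyclotomic ideal of $\mathrm{sR}$.

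Thus $1_{\mathbf b}\mathrm{sVW}^{\boldsymbol\delta}1_{\mathbf a}$ is the completion of the graded space $\mathrm{sR}^{\boldsymbol\delta}(\mathbf a,\mathbf b)$. It is finite dimensional, so it equals that space. Finally, each identity morphism of $\mathrm{sVW}^{\boldsymbol\delta}$ is a finite sum of idempotents $1_{\mathbf a}$. ∎

*Proof of Theorem 3.3(b).* It suffices to prove linear independence when $f$ is the universal monic polynomial over $\mathbb Z[\frac12]$. We may therefore work over $\mathbb C$, with algebraically independent roots $\delta_k$.

For $\ell=1$, shifting $y$ reduces us to $f=y$. The Brauer supercategory is a quotient of $\mathrm{sVW}$ in which $y_1=0$, so the claim is [BDE+, Theorem 1].

For general $\ell$, split a word into its subwords with letters in the cosets $\delta_k+\mathbb Z$. Words with other letters vanish by (2.3). Send crossings between different cosets to identities, and every other generator to the same generator in the appropriate factor. The relations are preserved, and we obtain a full functor
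$$\mathrm{sR}^{\boldsymbol\delta}\to\mathrm{sR}^{(\delta_1)}\boxtimes\dots\boxtimes\mathrm{sR}^{(\delta_\ell)}$$
to the tensor product of supercategories.

Apply Theorem 3.2 on both sides and use the case $\ell=1$. We find that $\dim\mathrm{sVW}^f(m,n)$ is at least the number of matchings with strands coloured by $1,\dots,\ell$. This number is $\ell^r(2r-1)!!$, the size of the spanning set. ∎

## 4. Projective modules and the Dimension Theorem

### 4.1. The categories without cups and caps

Omitting cups, caps and all terms containing them from the definitions of $\mathrm{sR}^{\boldsymbol\delta}$ and $\mathrm{sT}^{\boldsymbol\delta}$ gives categories $R^\Lambda$ and $T^{\boldsymbol\delta}$. Up to the sign of $\psi_{aa}$ and the grading, these are the cyclotomic KLR algebra and Webster's tensor product algebra for the fundamental weights attached to $\delta_1,\dots,\delta_\ell$. The quiver has vertex set $\Bbbk$ and an edge between $a$ and $a+1$.

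From now on, $(A,T)$ denotes either $(\mathrm{sR}^{\boldsymbol\delta},R^\Lambda)$ or $(\mathrm{sT}^{\boldsymbol\delta},T^{\boldsymbol\delta})$. Let $T_n$ be the part of $T$ with $n$ black strands. Appending a letter to words gives induction and restriction functors. Define $t_X$ and $t^Y$ like $u_X$ and $u^Y$, but with $t_{Xa}=t_XF_a$ and $t^{Ya}=t^YE_a^*$.

**Proposition 4.1** ([BK2], [KK], [We1, §§4–5], [SW]).

(a) *The functors $\operatorname{res}_a$ preserve finitely generated projectives.*

(b) *The map $[T(X,-)]\mapsto t_X$ identifies $K_0(T)$ with $V(\Lambda)$, respectively with $V_{\delta_1}\otimes\dots\otimes V_{\delta_\ell}$. The functors $\operatorname{ind}_a$ and $\operatorname{res}_a$ become $F_a$ and $E_a$. For right modules, the map $[T(-,Y)]\mapsto t^Y$ is injective, and these functors become $E_a^*$ and $F_a^*$.*

(c) *We have $\dim_qT(X,Y)=(t_X,t^Y)$.*

(d) *If $p=0$, then $T_n^{\boldsymbol\delta}$ is graded quasi-hereditary. Its standard modules $S(\lambda)$, $|\lambda|=n$, have classes $v_\lambda$.*

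We explain the change of grading. In the references, a crossing has degree $c_{uv}=\frac12(\beta_{uv}+\beta_{vu})$. The statements are made for the usual Fock space, with orthonormal basis $|\lambda\rangle$ and mutually transposed operators $f_a,e_a$. In level one these are $F_a,E_a$ with $\vartheta_a$ omitted.

The usual coproduct is $f_a\mapsto1\otimes f_a+f_a\otimes k_a$. Here $k_a$ scales $|\lambda\rangle$ by $q^{\sum_uc_{ua}}$, where $u$ runs over the *letters of $\lambda$*, meaning its red letter and the residues of its boxes.

Put $\vartheta(a,b)=\frac12\beta_{ab}$, $\vartheta(\mathsf r,u)=0$ and $\vartheta(a,\mathsf r)=\beta_{a\mathsf r}-c_{a\mathsf r}$, and extend biadditively over letters. Then
$$\beta_{uv}=c_{uv}+\vartheta(u,v)-\vartheta(v,u).$$
So our degree of a morphism $X\to Y$ is the usual one plus $N(X)-N(Y)$, where $N(X)=\sum_{i<j}\vartheta(X_i,X_j)$.

This regrading multiplies the matrix entries of $f_a$ and $e_a$ between $\lambda$ and $\lambda+\square$ by $q^{\vartheta(\lambda,a)}$ and $q^{-\vartheta(\lambda,a)}$ respectively. Now set $v_\lambda=q^{\sum_{j<k}\vartheta(\lambda^j,\lambda^k)}|\lambda\rangle$. In this basis the displayed identity and $\beta_{au}=\beta_{u,a+1}$ turn the usual coproduct into (1.2).

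### 4.2. The Dimension Theorem

Let $A_{<n}$ be the ideal of morphisms factoring through words with fewer than $n$ black letters, and let $A_{\le n}=A_{<n+1}$. Put
$$D_n(Y)=\bigoplus_{|X|=n}(A/A_{<n})(X,Y),\qquad D'_n(X)=\bigoplus_{|Y|=n}(A/A_{<n})(X,Y),$$
and let $\bar A_n=\bigoplus_{|Y|=n}D_n(Y)$.

The relations of $T_n$ hold in $\bar A_n$, because the omitted terms factor through fewer strands. The resulting homomorphism $T_n\to\bar A_n$ is surjective by Lemma 2.4. In this way $D_n(Y)$ is a right and $D'_n(X)$ a left $T_n$-module.

**Theorem 4.2 (Dimension Theorem).**

(a) *The map $T_n\to\bar A_n$ is an isomorphism.*

(b) *The modules $D_n(Y)$ and $D'_n(X)$ are projective, with $\sum_n[D_n(Y)]=u^Y$ and $\sum_n[D'_n(X)]=u_X$.*

(c) *Composition induces isomorphisms $D_n(Y)\otimes_{T_n}D'_n(X)\cong(A_{\le n}/A_{<n})(X,Y)$.*

(d) *We have $\dim_qA(X,Y)=(u_X,u^Y)$.*

We prove matching upper and lower bounds for $\dim A(X,Y)$.

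### 4.3. The upper bound

**Lemma 4.3.** *There are graded surjections $\Pi_n(Y)\to D_n(Y)$ and $\Pi_n'(X)\to D_n'(X)$ from projective modules, such that $\sum_n[\Pi_n(Y)]=u^Y$ and $\sum_n[\Pi'_n(X)]=u_X$. If $|X|=n$, then $\Pi'_n(X)=T(X,-)$.*

*Proof.* We induct on the length of $Y$. For the empty word, take $\Pi_0=\Bbbk$ and $\Pi_n=0$ for $n>0$.

*Appending a black letter.* Bending the last strand gives an isomorphism of degree $\epsilon$,
$$A(X,Ya)\cong A(X(a+1),Y),\qquad g\mapsto(1\otimes\cap)(g\otimes1).$$
It sends $A_{<n}$ into $A_{<n+1}$. We claim that it induces an exact sequence
$$\operatorname{ind}_aD_{n-1}(Y)\to D_n(Ya)\to q^{-\epsilon}\operatorname{res}_{a+1}D_{n+1}(Y)\to0.\tag{4.1}$$

Let $|X|=n$. Consider a morphism $X(a+1)\to W\xrightarrow{g}Y$ with $|W|<n+1$. By parity, $|W|\le n-1$. Its preimage under bending has the form $\pm(g\otimes1_a)h$ with $h\colon X\to Wa$. If $|W|<n-1$, this is zero in $D_n(Ya)$. If $|W|=n-1$, it comes from the first term of (4.1). Conversely, everything coming from the first term bends into $A_{<n+1}$. This proves the claim.

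By Proposition 4.1(a), we can therefore take
$$\Pi_n(Ya)=\operatorname{ind}_a\Pi_{n-1}(Y)\oplus q^{-\epsilon}\operatorname{res}_{a+1}\Pi_{n+1}(Y).$$
On classes this is the operator $E_a^*+q^{-\epsilon}F_{a+1}^*=q^{-\epsilon}\mathcal E^*_{a+1}$.

*Appending a red letter.* The space $D_n(Y\mathsf r)$ is spanned by dotted reduced diagrams without caps. We may choose these of the form $(g\otimes1_{\mathsf r})h$, where $h$ consists of crossings. So $\operatorname{ind}_{\mathsf r}D_n(Y)$ surjects onto $D_n(Y\mathsf r)$, and we take $\Pi_n(Y\mathsf r)=\operatorname{ind}_{\mathsf r}\Pi_n(Y)$.

The argument for left modules is the mirror image. It uses the isomorphism $A(Xa,Y)\cong A(X,Y(a-1))$ of degree $-\epsilon$, and produces the operator $F_a+q^\epsilon E_{a-1}=\mathcal E_a$. The last assertion follows from the recursion. ∎

We now have surjections
$$\Pi_n(Y)\otimes_{T_n}\Pi'_n(X)\twoheadrightarrow D_n(Y)\otimes_{T_n}D'_n(X)\twoheadrightarrow(A_{\le n}/A_{<n})(X,Y).\tag{4.2}$$
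With Proposition 4.1(c), they give
$$\dim A(X,Y)\le(u_X,u^Y)|_{q=1}.\tag{4.3}$$

*Equality in (4.3) for all $X,Y$ implies Theorem 4.2.* Indeed, all maps in (4.2) are then bijective, which gives (c) and (d). Taking $|X|=n$ gives $\Pi_n(Y)=D_n(Y)$. Symmetrically, $\Pi_n'(X)=D'_n(X)$. This proves (b), and taking $|X|=|Y|=n$ proves (a).

### 4.4. The lower bound

For $A=\mathrm{sR}^{\boldsymbol\delta}$, sum (4.3) over all words of lengths $m$ and $n$. By Theorem 3.2, Theorem 3.3(b) and (1.3), both sums equal $\ell^r(2r-1)!!$. This proves Theorem 4.2 for $\mathrm{sR}^{\boldsymbol\delta}$.

Now let $A=\mathrm{sT}^{\boldsymbol\delta}$. Let $\mathbb K$ be an algebraic closure of $\Bbbk(z_1,\dots,z_\ell)$, and let $A_{\mathbb K}$ be the deformation from Definition 2.3 over $\mathbb K$. The deformed morphism spaces are graded and bounded below by Lemma 2.4. So the graded Nakayama lemma gives
$$\dim_\Bbbk A(X,Y)\ge\dim_{\mathbb K}A_{\mathbb K}(X,Y).\tag{4.4}$$

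Let $\mathcal V=\mathrm{sVW}^{(\delta_1+z_1,\dots,\delta_\ell+z_\ell)}$ over $\mathbb K$, and let $Z_k=\{z_1,\dots,z_k\}$. Attach to a word $X$ the idempotent $1_X$ of $\mathcal V$ obtained as follows: each black letter $a$ with exactly $k$ red letters on its left contributes the tensor factor $1_a^{Z_k}$.

**Proposition 4.4.** *There is a full functor $A_{\mathbb K}\to\mathrm{Kar}(\mathcal V)$ with $X\mapsto1_X$.*

*Proof.* On black generators with exactly $k$ red strands on their left, use $\Phi_{Z_k}$. Note that $\Phi_{Z_{k-1}}$ is an idempotent truncation of $\Phi_{Z_k}$. Words beginning with a black letter go to zero.

Fix $k$, and choose a square root of $x-z_k$ in $\mathbb K[[x-z_j]]$ for each $j<k$. Let $\pi$ be the function equal to $1$ near $z_j$ for $j<k$ and equal to $0$ near $z_k$. Put
$$G_a=\pi\cdot(x-z_k)^{l_{a-\delta_k}/2}.$$
Send the crossing on $\mathsf r_ka$ to $G_a(x)$, and the crossing on $a\mathsf r_k$ to $G_{a+1}(x)$.

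The black relations hold by Proposition 3.6. Dot slides through red crossings, and the red case of (R3), are immediate. For the remaining relations we use two facts. First, (1.1) gives
$$G_aG_{a+1}=\pi\cdot(x-z_k)^{\chi_{a,\delta_k}}.$$
Second, consider a strand labelled $a$ immediately to the right of $\mathsf r_k$. By (2.3) and Theorem 3.2 over $\mathbb K$, on this strand we have
$$(x-z_k)^{\chi_{a,\delta_k}}1_{a+z_k}=0.\tag{4.5}$$
Together these give both quadratic red relations.

It remains to check (2.4). Write $\partial G(u,v)=(G(u)-G(v))/(u-v)$, and use primes for dots at the top. The image of $B$ on $a\mathsf r_kc$ is
$$\pi(x_1')\pi(x_1)\bigl(G_c(x'_1)G_{a+1}(x_1)-G_{a+1}(x'_2)G_c(x_2)\bigr)\psi.$$
By (R2) and (R2′), the part after the two factors $\pi$ equals
$$\partial G_c(x'_1,x_2)\,G_{a+1}(x_1)\,(\omega-\iota)-\partial G_{a+1}(x'_2,x_1)\,G_c(x_2)\,(\omega+\iota).$$
The terms with $\omega$ cancel, since on them $c=a+1$, $x_1=x_2$ and $x'_1=x'_2$. By the Leibniz rule, the terms with $\iota$ add up to $-\chi_{a,c}\,\partial(G_aG_{a+1})(x_1,x_2)$.

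Here $x_1$ is near some $z_j$ with $j<k$. If $x_2$ is too, the divided difference equals $\chi_{a,\delta_k}$. If $x_2$ is near $z_k$, apply (4.5). For $a\ne\delta_k$ this component is zero. For $a=\delta_k$ we have $x_2=z_k$, and the divided difference is $1$. This proves (2.4).

For fullness, let $X^\circ$ be obtained from $X$ by moving all red letters to the left. The crossing diagrams $X\to X^\circ$ and $X^\circ\to X$ map to $1_X$ times invertible functions of the dots. By the density in Proposition 3.6, $A_{\mathbb K}(X^\circ,Y^\circ)$ surjects onto $1_{Y^\circ}\mathcal V1_{X^\circ}$. Composing with the crossing diagrams shows that $A_{\mathbb K}(X,Y)$ surjects onto $1_Y\mathcal V1_X$. ∎

*End of the proof of Theorem 4.2.* The idempotent $1_X$ is a sum of idempotents $1_{\mathbf c}$. There is one summand for each way of assigning to every black letter a red letter on its left.

By Theorem 3.2 and the case already proved, applied over $\mathbb K$, the dimension of $1_{\mathbf c'}\mathcal V1_{\mathbf c}$ counts pairs of up-down-tableaux in which each step changes the assigned component. Summing over the assignments gives
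$$\dim1_Y\mathcal V1_X=(u_X,u^Y)|_{q=1}.$$
By (4.4) and Proposition 4.4, equality holds in (4.3). ∎

**Corollary 4.5.** *The category $\mathrm{sR}^{\boldsymbol\delta}$ is the full subcategory of $\mathrm{sT}^{\boldsymbol\delta}$ on the words $\mathsf r_1\cdots\mathsf r_\ell\mathbf a$.*

*Proof.* The cyclotomic relation follows by pulling the first black strand across all red strands. The resulting functor is full by Lemma 2.4, and the dimensions agree by Theorem 4.2. ∎

## 5. Categorification Theorems

Write $P_X=A(X,-)$. Appending black strands makes $K_0(A)$ a right $K_0(\mathrm{sR})$-module.

The classes $[P_a]\in K_0(\mathrm{sR})$ satisfy the relations of Definition 1.1, by the isomorphisms of [NS, §6.3 and Appendix B]. Their proof uses the braid relation only on triples with a repeated label, where (R7) agrees with [NS]. It applies unchanged for odd $p$. So $K_0(A)$ is a right $\mathfrak{el}$-module.

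### 5.1. Fock spaces and their submodules

**Theorem 5.1.** *The assignment $[P_X]\mapsto u_X$ defines isomorphisms of $\mathfrak{el}$-modules*
$$K_0(\mathrm{sR}^{\boldsymbol\delta})\cong V(\Lambda),\qquad K_0(\mathrm{sT}^{\boldsymbol\delta})\cong V_{\delta_1}\otimes\dots\otimes V_{\delta_\ell}.$$
*Here $\mathcal E_a$ acts on the right-hand sides as in §1.2, and $V(\Lambda)$ is the $\mathfrak{el}$-module generated by the vacuum.*

*Proof.* For a projective module $P$, put
$$\operatorname{gr}_nP=\bigoplus_{|Y|=n}(P/A_{<n}P)(Y).$$
This functor is additive and sends $P_X$ to $D'_n(X)$. By Theorem 4.2, the rule $[P]\mapsto\sum_n[\operatorname{gr}_nP]$ defines a map $K_0(A)\to K_0(T)$ with $[P_X]\mapsto u_X$.

Let $L$ be a simple $A$-module, and let $n$ be minimal with $L_n=\bigoplus_{|Y|=n}L(Y)\ne0$. Then $L_n$ is a simple module for $\bar A_n=T_n$. By idempotent truncation, every simple $T_n$-module arises in this way from exactly one $L$.

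The projective cover $P(L)$ is generated by its part with $n$ black strands. So $\operatorname{gr}_mP(L)=0$ for $m>n$, and $\operatorname{gr}_nP(L)$ is the projective cover of $L_n$. Our map is therefore unitriangular, and hence bijective.

The vector $u_X$ equals $t_X$ plus terms with fewer boxes. So the $u_X$ span $K_0(T)$, and the $[P_X]$ span $K_0(A)$. The identity $u_{Xa}=u_X\mathcal E_a$ now gives the remaining claims. ∎

**Theorem 5.2 (Higher level Fock space categorification).** *Let $p=0$ and let $\boldsymbol\delta$ be arbitrary. The locally finite dimensional $\mathrm{sT}^{\boldsymbol\delta}$-modules form an upper finite highest weight category in the sense of [BS]. Its standard modules are the graded modules*
$$\Delta(\lambda)=D_n\otimes_{T_n}S(\lambda),\qquad n=|\lambda|.$$
*The map $[\Delta(\lambda)]\mapsto v_\lambda$ is an isomorphism of $\mathfrak{el}$-modules $K_0(\mathrm{sT}^{\boldsymbol\delta})\cong\mathcal F_{\boldsymbol\delta}$. Moreover,*
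$$(P_X:\Delta(\lambda))_q=(u_X,v^\lambda),\qquad\dim_q\Delta(\lambda)(Y)=(v_\lambda,u^Y).$$

*Proof.* Declare $\mu>\lambda$ if $|\mu|<|\lambda|$, or if the sizes agree and $\mu>\lambda$ in the order for $T_n$. This order is upper finite.

The functor $D_n\otimes_{T_n}-$ is exact by Theorem 4.2(b). By Theorem 4.2(c), every finitely generated projective $P$ has a finite filtration with layers $D_n\otimes_{T_n}\operatorname{gr}_nP$. Refine it using the standard flags of the projective modules $\operatorname{gr}_nP$. By the preceding proof, $P(\lambda)$ then has a flag with $\Delta(\lambda)$ at the top and all other sections of the form $\Delta(\mu)$ with $\mu>\lambda$.

The module $\Delta(\lambda)$ vanishes on words with fewer than $n$ black letters, and it restricts to $S(\lambda)$ on words with $n$ black letters. So it contains its head once, and all its other composition factors are smaller. This proves the highest weight property.

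The flags are unitriangular, so the $[\Delta(\lambda)]$ form a basis of $K_0$. They map to the $v_\lambda$ under the isomorphism of Theorem 5.1. The two formulas follow from Theorem 4.2(b) and Proposition 4.1. ∎

### 5.2. The electric algebra

Finally, we check that the categorification of $\mathfrak{el}$ from [NS, Theorem B] holds for the corrected category, including for odd $p$. We follow the filtration argument given there.

**Corollary 5.3.** *The assignment $\mathcal E_a\mapsto[P_a]$ defines an algebra isomorphism $\mathfrak{el}\cong K_0(\mathrm{sR})$.*

*Proof.* The KLR algebra $R_n$ surjects onto the analogue $\overline{\mathrm{sR}}_n$ of $\bar A_n$. Any non-zero element of $R_n$ survives in $R_n^\Lambda$ for large $\Lambda$, for degree reasons. So this surjection is injective by Theorem 4.2(a).

Filter $K_0(\mathrm{sR})$ by the number of strands. By idempotent truncation, its associated graded is $\bigoplus_nK_0(R_n)$. By [KL1] and the regrading in §4.1, this algebra is presented by the homogeneous leading parts of the relations of $\mathfrak{el}$. We obtain maps
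$$\bigoplus_nK_0(R_n)\twoheadrightarrow\operatorname{gr}\mathfrak{el}\to\operatorname{gr}K_0(\mathrm{sR})=\bigoplus_nK_0(R_n).$$
Their composite is the identity on monomials. Hence both are isomorphisms. ∎

## Appendix A. Proofs of two lemmas from Section 3

### A.1. Proof of Lemma 3.1

Suppose $p=0$. The second equation of (3.2) has the form $\kappa_d(t)\kappa_{-d}(-t)=h_d(t)$. Each $h_d$ is regular and non-zero at $0$, and $h_{-d}(-t)=h_d(t)$. For instance,
$$h_0=\frac1{1-t^2},\qquad h_{\pm1}=\frac{(1\pm t)^2}{2\pm t}.$$

The reflections $d\mapsto-d$ and $d\mapsto1-d$ generate an infinite dihedral group. Its orbits on $\Bbbk$ are free, except for those of $0$ and $\frac12$. The stabilisers of these two points are generated by the first and the second reflection respectively.

Set $\kappa_0=(1+t)^{-1}$ and $\kappa_{1/2}=1$. These satisfy the conditions imposed by the stabilisers. Set $\kappa_d=1$ at one point of each other orbit. Then (3.2) determines the remaining $\kappa_d$ recursively and without conflict.

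Suppose $p>2$. Put
$$\rho(u)=\prod_{d\in\mathbb F_p}(u-d)^{-\beta_d/2}.$$
By (1.1) we have $\sum_d\beta_d=0$, so $\rho(\infty)=1$. Comparing divisors and values at infinity gives
$$\rho(1-u)=\rho(u),\qquad\rho(u)\rho(-u)=\frac{u^2}{u^2-1}.$$

Choose a sign $\varsigma$. Set $\kappa_0(t)=\varsigma t^{-1}\rho(t)$, and $\kappa_d(t)=-\varsigma\,t^{\beta_d/2}\rho(d+t)$ for $d\ne0$. These functions are regular and non-zero at $0$. Since $\beta_d/2$ is odd exactly for $d=0,1$, both equations in (3.2) hold. The second equation gives $\kappa_0(0)^2=1$, so we can choose $\varsigma$ with $\kappa_0(0)=1$. ∎

### A.2. Proof of Lemma 3.4

Call a $P$-submodule of finite codimension *open*. Tensoring with identities, composing with a dot and composing with a cup on top are continuous. In each case the preimage of an open submodule is visibly open.

*Composing with a cap on top.* Given an open submodule $N$, put $N'=\{h\mid\cap_jPh\subseteq N\}$. The finitely generated $P$-module $H/N'$ is killed by $y'_{j+1}-y'_j-1$. It is also killed by a non-zero polynomial in each single variable other than $y'_j,y'_{j+1}$.

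By (3.4), its support lies in the union of the zero sets of the ideals $\mathfrak p_D$. If $D$ joins the top point $j$ to a point other than the top point $j+1$, the conditions above leave only finitely many points in this zero set. If $D$ joins $j$ to $j+1$, then $y'_{j+1}-y'_j$ would equal both $1$ and $-1$, so there are no such points. Hence the support is finite and $N'$ is open.

*Composing with a crossing on top.* By the previous cases, there is an open submodule $N_1\subseteq N$ with $\omega_jN_1\subseteq N$. The subspace $\{h\in N_1\mid s_jh\in N\}$ has finite codimension, and it is a $P$-submodule by (3.1). So it is open.

Composition at the bottom is treated symmetrically. Each morphism space is finitely generated over $P$. Hence for every open $N\subseteq H(m,r)$ there are open submodules $N'\subseteq H(m,n)$ and $N''\subseteq H(n,r)$ with
$$H(n,r)N'+N''H(m,n)\subseteq N.$$
So composition, and with it the tensor product, extends to the completions. ∎
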